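\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\vb}{v_{\mathbf b}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\tw}{\tilde w}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
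\newcommand{\fe}{\mathfrak e}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title[The Vlasov-Poisson-Boltzmann system in convex domains]{A short construction of global strong solutions of the Vlasov-Poisson-Boltzmann system in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Kim and Lee proved that the Vlasov-Poisson-Boltzmann system in a convex domain with diffuse reflection is globally well posed near the Maxwellian, with exponential decay. We give a short proof of their theorem. The main tool is a pointwise lower bound for their kinetic weight by an explicit function that does not depend on the electric field. It allows the solution to be found by a fixed point argument, global in time, in a set defined by fixed norms. One hypothesis on the initial datum is removed, and uniqueness holds among all solutions that are locally in time bounded in the weighted $L^\infty$ norm.
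\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dilute gas of charged hard spheres in a container $\Om\subset\R^3$ is described by a density $F(t,x,v)\ge0$ on phase space. With a uniform neutralizing background and an insulating wall, it obeys the Vlasov-Poisson-Boltzmann system (VPB)
\[
\p_tF+v\cdot\nabla_xF-\nabla\phi\cdot\nabla_vF=Q(F,F),\qquad
-\Delta\phi=\int_{\R^3}F\dd v-1,\qquad \p_n\phi|_{\p\Om}=0 .
\]
Here $n$ is the outward unit normal and
\[
Q(F_1,F_2)(v)=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,[F_1(u')F_2(v')-F_1(u)F_2(v)]\dd\omega\dd u,
\]
with $v'=v+[(u-v)\cdot\omega]\omega$ and $u'=u+v-v'$. Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\gamma_\pm=\{(x,v)\in\p\Om\times\R^3:\pm n(x)\cdot v>0\}$. The wall reflects diffusely: on $\gamma_-$, $F$ is the multiple of $\mu$ for which the mass flux through the wall vanishes.

For periodic data near $\mu$, global classical solutions go back to Guo \cite{Guo02}. In bounded domains, Mischler \cite{MisVPB} constructed renormalized solutions. Smoothness fails there because of grazing trajectories. For the Boltzmann equation without field, Guo \cite{Guo10} avoided derivatives by the $L^2$-$L^\infty$ method, and Guo, Kim, Tonon and Trescases \cite{GKTT} proved weighted bounds for first derivatives in convex domains. Cao, Kim and Lee \cite{CKL} obtained global strong solutions of VPB with diffuse reflection. Their result has been extended to two species \cite{Cao2} and to soft potentials \cite{LW}, and there is a local theory for more general reflection laws \cite{CKLi}; see also the survey \cite{CK}. More regularity is available when an external field has a favorable sign at the wall \cite{Cao1,CJ}. The purpose of this paper is to give a simpler proof of the theorem of \cite{CKL}.

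Write $F=\mu+\sm f$ and set
\[
\Gamma_+(g,f)=\iint|(v-u)\cdot\omega|\sqrt{\mu(u)}\,g(u')f(v')\dd\omega\dd u,\quad
\nu[g]=\iint|(v-u)\cdot\omega|\sqrt{\mu(u)}\,g(u)\dd\omega\dd u .
\]
Put $\Gamma_-(g,f)=\nu[g]f$, $\Gamma=\Gamma_+-\Gamma_-$, $\nu=\nu[\sm]$, $Kf=\Gamma_+(\sm,f)+\Gamma(f,\sm)$ and $L=\nu-K$. The problem becomes
\begin{gather}
\p_tf+v\cdot\nabla_xf-\nabla\phi_f\cdot\nabla_vf+\tfrac12v\cdot\nabla\phi_f\,f+Lf=\Gamma(f,f)-v\cdot\nabla\phi_f\sm,\label{eq}\\
-\Delta\phi_f=\rho_f:=\int_{\R^3}f\sm\dd v,\qquad \p_n\phi_f|_{\p\Om}=0,\qquad\int_\Om\phi_f\dd x=0,\label{poisson}\\
f=\sm\,z[f]\ \text{ on }\gamma_-,\qquad z[f]:=\sqrt{2\pi}\int_{n\cdot u>0}f(t,x,u)\sqrt{\mu(u)}\,(n\cdot u)\dd u .\label{bc}
\end{gather}
We say that $f$ has \emph{zero mass} if $\int_\Om\rho_f=0$. For other $f$ we define $\phi_f$ after subtracting the mean of $\rho_f$. Let $w_\theta=e^{\theta|v|^2}$. A \emph{solution} is a function $f$, with $w_\vartheta f$ bounded on bounded time intervals, that satisfies \eqref{eq} in distributions and \eqref{bc} in the sense of traces.

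\subsection{The Kinetic Weight}

Extend the field $E=-\nabla\phi_f$ to $t<0$ by $E(t)=e^{-|t|}E(0)$. Let $(X(s),V(s))$ be the trajectory $\dot X=V$, $\dot V=E(s,X)$ that passes through $(x,v)$ at time $t$. Let $\tb$ be the supremum of the $\tau\ge0$ such that $X(s)\in\Om$ for $t-\tau<s<t$, and put $(\xb,\vb)=(X,V)(t-\tb)$.

\begin{definition}[Kinetic weight, \cite{CKL}]
Fix a smooth nondecreasing $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $0<\e\le1$,
\[
\alpha_{f,\e}(t,x,v)=\chi\Big(\frac{t-\tb+\e}{\e}\Big)|n(\xb)\cdot\vb|+1-\chi\Big(\frac{t-\tb+\e}{\e}\Big).
\]
\end{definition}

The weight is constant along trajectories and equals $|n\cdot v|$ on $\gamma_-$. Its value at $t=0$ depends only on $f_0=f(0)$ and is written $\alpha_{f_0,\e}$.

\subsection{Main Results}

As in \cite{CKL}, a domain is called \emph{convex} if its principal curvatures are bounded below by a positive constant.

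\begin{theorem}\label{main}
Let $\Om\subset\R^3$ be a bounded convex $C^3$ domain, and let
\[
0<\tilde\vartheta<\vartheta<\tfrac14,\qquad 3<p<6,\qquad 1-\tfrac2p<\beta<\tfrac23 .
\]
There are $\e_0,\lambda_\infty,\Lambda,C>0$ and $\delta=\delta(p,\beta)>0$ with the following property. Let $0<\e\le\e_0$. Suppose that $f_0$ has zero mass, that $\mu+\sm f_0\ge0$, that the trace of $f_0$ satisfies \eqref{bc}, and that
\begin{equation}\label{data}
\|w_\vartheta f_0\|_{\infty}<\e,\qquad
\|w_{\tilde\vartheta}\alpha_{f_0,\e}^\beta\nabla_{x,v}f_0\|_{L^p(\Om\times\R^3)}<\e .
\end{equation}
Then \eqref{eq}--\eqref{bc} has a unique global solution with $f(0)=f_0$. It satisfies $\mu+\sm f\ge0$ and, for all $t\ge0$,
\begin{align}
\|w_\vartheta f(t)\|_{L^\infty(\bar\Om\times\R^3)}+\|\phi_f(t)\|_{C^2(\bar\Om)}&\le C\e e^{-\lambda_\infty t},\label{main1}\\
\|w_{\tilde\vartheta}\alpha_{f,\e}^\beta\nabla_{x,v}f(t)\|_{L^p(\Om\times\R^3)}+\|\nabla_{x,v}f(t)\|_{L^p_xL^{1+\delta}_v}&\le C\e e^{\Lambda t}.\label{main2}
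\end{align}
If $g$ is any other solution, then
\begin{equation}\label{main3}
\|f(t)-g(t)\|_{L^{1+\delta}(\Om\times\R^3)}\le C_t\|f(0)-g(0)\|_{L^{1+\delta}(\Om\times\R^3)},
\end{equation}
where $C_t$ depends also on $t$ and on $\sup_{s\le t}\|w_\vartheta g(s)\|_\infty$.
\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{CKL}. Since $p>3$, \eqref{main2} includes their bound on $\nabla_vf$ in $L^3_xL^{1+\delta}_v$. Their hypothesis $w_{\tilde\vartheta}\nabla_vf_0\in L^3$ is not needed. In \eqref{main3}, $g$ need not be small or differentiable.
\end{remark}

\subsection{A Pointwise Bound in Place of Mixing}

Normal derivatives of $f$ behave like $|n(\xb)\cdot\vb|^{-1}$, so one has to integrate negative powers of the weight in $v$. The usual velocity lemma \cite{HV,GKTT,Cao1} compares the weight with a local quantity. When $E\cdot n=0$ it breaks down at small velocities. For this reason \cite{CKL} estimates the integrals by the change of variables $v\mapsto(\tb,\xb)$.

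We show that a one-sided comparison survives, with a loss at $v=0$ that is still integrable. For a suitable extension of $n$ to $\bar\Om$, and with $\la v\ra=(1+|v|^2)^{1/2}$,
\begin{equation}\label{ua}
\alpha_{f,\e}^{1-\eta}\gtrsim\ua(x,v):=\min\{1,|n(x)\cdot v|\}\,\frac{|v|^2}{\la v\ra^2},
\end{equation}
where $\eta>0$ is small. The proof studies one scalar function along one trajectory. To our knowledge this bound is new. It has three uses.
\begin{itemize}
\item All the singular velocity integrals become explicit.
\item The bound on $\nabla_vf$ follows from the weighted $W^{1,p}$ bound by H\"older's inequality.
\item We can iterate in a closed set defined with $\ua$. The weight $\alpha$ appears only in a linear problem with a given field, so we never pass to the limit in a sequence of weights.
\end{itemize}
As a result the proof needs no separate local theory, continuation argument or averaging lemma.

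\subsection{Boundary Terms and the $L^\infty$-Estimate}

One multiplier absorbs the diffuse boundary term in the $W^{1,p}$ estimate, in the stability estimate and in the proof of positivity. In $L^\infty$, the collision frequency makes the passage from wall to wall a strict contraction, which replaces the stochastic cycles. A dispersive bound in $L^4$ then connects $L^\infty$ to $L^2$.

Several ideas are borrowed. From \cite{CKL} we take the weighted energy estimate, the use of H\"older's inequality with $\alpha^{-\beta}$, the interpolation that gives decay of $\phi_f$ in $C^2$, and the space $L^{1+\delta}$ for stability. The iteration on in-flow problems is as in \cite{GKTT}. The passage from $L^2$ to $L^\infty$ is a form of the argument of \cite{Guo10}, with the dispersive estimate of \cite{BD}. The test functions for $L^2$ coercivity are variants of those of \cite{EGKM,BCMT}. Multipliers containing $n\cdot v$ are a known device of kinetic trace theory; see \cite{MisTr,CM}.

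\section{Preliminaries}\label{sec:pre}

Constants, including those in $\lesssim$ and $\sim$, depend only on $\Om,p,\beta,\vartheta,\tilde\vartheta$ unless we say otherwise. We write $w=w_\vartheta$, $\tw=w_{\tilde\vartheta}$, $\|\cdot\|_\ell$ for the $L^\ell$ norm in all the variables except $t$, and $\ell'$ for the conjugate exponent. On functions of $(x,v)$, $\nabla$ means $\nabla_{x,v}$. Integrals over $\gamma_\pm$ and over their sections $\gamma_\pm(x)$ are taken with respect to $|n\cdot v|\dd v\dd S_x$ and $|n\cdot v|\dd v$. For a field $E$ we put
\[
D=\p_t+v\cdot\nabla_x+E\cdot\nabla_v .
\]

We take $0\in\Om$. There is $\xi\in C^2(\bar\Om)$ with $\nabla^2\xi\gtrsim I$ such that $d:=-\xi$ satisfies $0\le d\le1$ and $d\sim\operatorname{dist}(\cdot,\p\Om)$; see the appendix. In \eqref{ua} we set $n=\nabla\xi/|\nabla\xi|$, with any unit vector at the one critical point of $\xi$.

We use three groups of classical facts.

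\smallskip
\emph{Collisions} \cite{Gl}. We have $\nu\sim\la v\ra$, so $\nu\ge\nu_0>0$, and $\int\sm\,\Gamma(g,f)\dd v=0$. The operator $L$ is symmetric, with null space spanned by $\sm,v\sm,|v|^2\sm$. If $\mathbf P$ is the orthogonal projection onto this space and $f^\perp=f-\mathbf Pf$, then $\la Lf,f\ra\gtrsim\|f^\perp\|_2^2$.

\smallskip
\emph{Elliptic estimates} \cite{ADN,Nar}. For $1<\ell<\infty$ and $0<\theta<1$,
\begin{equation}\label{ell}
\|\phi_f\|_{W^{2,\ell}}\lesssim_\ell\|\rho_f\|_\ell,\qquad
\|\phi_f\|_{C^{2,\theta}}\lesssim_\theta\|\rho_f\|_{C^{0,\theta}} .
\end{equation}
We also use $H^2$ regularity for the Dirichlet problem for the Laplace and Lam\'e operators, and the following bound, recalled in the appendix:
\begin{equation}\label{loglip}
|\nabla\phi_f(x)-\nabla\phi_f(y)|\lesssim\|\rho_f\|_\infty|x-y|\,\big(1+\big|\log|x-y|\big|\big).
\end{equation}

\smallskip
\emph{Transport} \cite{MisTr,BP}. Let $E\in L^\infty_t(L^\infty\cap H^1)(\Om)$. Let $h$ be bounded, with $Dh$ integrable on bounded sets. Then $h\in C_tL^1_{loc}$, it has a bounded trace on $\gamma_\pm$, and $D\Phi(h)=\Phi'(h)Dh$ for $\Phi\in C^1$. Green's formula holds for $\Phi(h)$ against Lipschitz test functions. If $E$ is Lipschitz in $x$, then in-flow problems are solved by Duhamel's formula along trajectories, inside the domain and on $\gamma_+$. The flow preserves $\dd x\dd v$ and carries it to $|n\cdot v|\dd v\dd S_x\dd t$ on the boundary.

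\smallskip
Let $k(v)=|v|^{-1}e^{-\varrho|v|^2}$ with $\varrho>0$ small. Then $k\in L^\ell$ for $1\le\ell<3$. The next lemma is standard and is proved in the appendix.

\begin{lemma}\label{lem:coll}
For $\theta\in\{0,\tilde\vartheta\}$, with convolution in $v$,
\begin{equation}\label{kernel}
w_\theta\big(|\Gamma_+(g,f)|+|\Gamma_+(f,g)|+|\Gamma_-(f,g)|\big)\lesssim\|wg\|_\infty\,k*(w_\theta|f|).
\end{equation}
For $\theta\in\{0,\tilde\vartheta,\vartheta\}$ we have $w_\theta|Kf|\lesssim k*(w_\theta|f|)$. Moreover
\begin{equation}\label{Ginfty}
|\Gamma_\pm(g,f)|+|\nabla_v\Gamma_\pm(g,f)-\Gamma_\pm(\nabla_vg,f)-\Gamma_\pm(g,\nabla_vf)|\lesssim\frac\nu w\|wg\|_\infty\|wf\|_\infty .
\end{equation}
\end{lemma}

For $A\ge1$ define the multiplier
\[
m_A(x,v)=1+A\,(\nabla\xi(x)\cdot v)_+\la v\ra^{-2}.
\]

\begin{lemma}\label{lem:mult}
Let $1<\ell<\infty$, and let $H,R\ge0$ satisfy $DH+\frac12\nu H\le2H+R$. Constants may depend on $\ell$ and $\|E\|_\infty$.

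\emph{(i)} In the time-integrated sense,
\[
\frac{d}{dt}\iint m_AH^\ell+\int_{\gamma_+}m_AH^\ell\le\int_{\gamma_-}H^\ell+C_A\iint\big(H^\ell+\nu^{1-\ell}R^\ell\big).
\]

\emph{(ii)} Let $\Theta\ge0$ be a function of $n\cdot v$ and $|v|$ with $\int_{\gamma_+(x)}\Theta^{\ell'}<\infty$. Then
\[
\Big(\int_{\gamma_+(x)}\Theta H\Big)^\ell\le o(1)\int_{\gamma_+(x)}m_AH^\ell\qquad\text{as }A\to\infty,\text{ uniformly in }x\text{ and }H.
\]

\emph{(iii)} If $H\le\sm\,z[H]$ on $\gamma_-$, then
$\|H(t)\|_\ell^\ell\le Ce^{Ct}\big(\|H(0)\|_\ell^\ell+\int_0^t\|R\|_\ell^\ell\big)$.
\end{lemma}

We apply the lemma in two situations. In the first, $H\lesssim w^{-1}$ and Green's formula applies directly. In the second, we use (i) and (ii) for an $H$ given by Duhamel's formula with nonnegative data. There one truncates the data and uses monotone convergence.

\begin{proof}
We have $1\le m_A\lesssim A$, $|Dm_A|\lesssim A$, and $m_A=1$ on $\gamma_-$. Also $H^{\ell-1}R\le\frac12\nu H^\ell+C\nu^{1-\ell}R^\ell$. So (i) is Green's formula for $m_AH^\ell$.

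H\"older's inequality gives (ii) with the constant $(\int_{\gamma_+(x)}m_A^{-\ell'/\ell}\Theta^{\ell'})^{\ell/\ell'}$. It tends to zero by dominated convergence, because $m_A\gtrsim1+A(n\cdot v)\la v\ra^{-2}$ on $\gamma_+$.

For (iii), take $\Theta=\sm$ and $A$ large. Then $\int_{\gamma_-}H^\ell\le\int_{\gamma_+}m_AH^\ell$, and Gronwall's inequality applies to (i).
\end{proof}

\section{Desingularization via a Pointwise Bound}\label{sec:weight}

The result of this section is \eqref{ua}. We allow a logarithm in the hypothesis because the initial field is at first only known to satisfy \eqref{loglip}.

\begin{proposition}\label{prop:weight}
Let $t\ge0$ and $0<\eta\le\frac12$. Let $E$ be continuous on $[-1,t]\times\bar\Om$, with
\begin{equation}\label{Ehyp}
|E|\le\fe(s),\quad|\nabla\xi\cdot E|\le\fe(s)\,d\log\frac ed,\quad
\sup\fe+\int_{-1}^t(2+s)\fe(s)\dd s\le\eta .
\end{equation}
Let $\alpha$ be the kinetic weight of this field, and let $(x,v)\in(\Om\times\R^3)\cup\gamma_+$. If $t-\tb\ge-1$, then $n(\xb)\cdot\vb\neq0$. In all cases, uniformly in $t$ and $\e$,
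\[
\ua(x,v)\lesssim\alpha(t,x,v)^{1-\eta},\qquad\alpha(t,x,v)\lesssim\la v\ra .
\]
\end{proposition}

\begin{proof}
If $t-\tb<-1$, then $\alpha=1\ge\ua$. So let $t_0:=t-\tb\ge-1$. The upper bound follows from $|\vb|\le|v|+\eta$. Write $d(s)=d(X(s))$. Then
\[
d(t_0)=0,\qquad\kappa_0:=\dot d(t_0)\sim|n(\xb)\cdot\vb|,\qquad\ddot d=-\Xi-\nabla\xi\cdot E,
\]
where $\Xi=V\cdot\nabla^2\xi\,V\sim|V|^2$. Since $\alpha\gtrsim\min\{1,\kappa_0\}$ and $\ua\le1$, we may assume $\kappa_0\le1$. We must show that $\kappa_0>0$ and $\ua\lesssim\kappa_0^{1-\eta}$.

\smallskip
\textit{Step 1.} Take any $B>0$ with $\kappa_0\le B\le1$, and put $\cM(s)=B+\int_{t_0}^s|\nabla\xi\cdot E|$. Then
\begin{equation}\label{ddot}
\Big|\dot d(s)+\int_{t_0}^s\Xi\Big|\le\cM(s).
\end{equation}
Thus $\dot d\le\cM$ and $d\le\min\{1,(2+s)\cM\}$. The function $y\log(e/y)$ increases on $(0,1]$, and $(2+s)\cM\ge B$. Hence
\[
\dot\cM\le(2+s)\,\fe(s)\log(e/B)\,\cM,\qquad\text{so that}\qquad\cM(t)\le B(e/B)^\eta\le2B^{1-\eta}.
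\]
If $\kappa_0=0$, we let $B\to0$ and get $d\equiv0$ on $[t_0,t]$. This contradicts the definition of $\tb$, which is positive. So $\kappa_0>0$, and we take $B=\kappa_0$. From now on $\cM=\cM(t)\le2\kappa_0^{1-\eta}$. Integrating \eqref{ddot} gives
\begin{equation}\label{height}
d(t)+\int_{t_0}^t(t-s)\Xi(s)\dd s\le\cM\tb .
\end{equation}

\smallskip
\textit{Step 2.} We may assume $v\ne0$. Let $\tau\in(0,\tb]$ be the largest time such that $|V-v|\le|v|/2$ on $[t-\tau,t]$. On this interval $\Xi\sim|v|^2$, and before it $t-s\ge\tau$. Therefore
\[
\int_{t_0}^t\Xi\lesssim\frac1\tau\int_{t_0}^t(t-s)\Xi\dd s\le\frac{\cM\tb}\tau .
\]
Also $\tau|v|\le2\operatorname{diam}\Om$. Since $|\nabla\xi|+d\gtrsim1$ on $\bar\Om$, \eqref{ddot} and \eqref{height} yield
\[
|n(x)\cdot v|\lesssim|\dot d(t)|+d(t)|v|\lesssim\cM\,\tb/\tau .
\]
If $\tau<\tb$, then $|v|/2\le\int_{t-\tau}^t\fe$. This gives $|v|/2\le\eta\tau$. It also gives $(\tb-\tau)|v|/2\le\eta$, because $\tb-\tau\le1+s$ for $s\ge t-\tau$. In either case $\tb/\tau\le1+|v|^{-2}$. Hence $\ua\lesssim\cM\le2\kappa_0^{1-\eta}$.
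\end{proof}

We now fix exponents that depend only on $p$ and $\beta$:
\[
\beta<\beta_1<\frac23,\qquad\eta=1-\frac\beta{\beta_1},\qquad\frac32<r<\frac1{\beta_1},\qquad\frac1q=\frac1p+\frac1r .
\]
Then $\eta<\frac12$ and $1<q<2$. We set $\delta=q-1$. Define the seminorm
\[
[h]=\|\tw\,\ua^{\beta_1}\nabla h\|_p,
\]
which does not involve any field. Under \eqref{Ehyp} we have $\ua^{\beta_1}\lesssim\alpha^\beta$, so
\begin{equation}\label{compare}
[h]\lesssim\|\tw\alpha^\beta\nabla h\|_p .
\end{equation}

\begin{lemma}\label{lem:holder}
$\|k*(\tw|\nabla h|)\|_p+\|\nabla h\|_{L^p_xL^q_v}+\|\nabla\rho_h\|_p\lesssim[h]$.
\end{lemma}

\begin{proof}
Let $0<\theta<1$, and use coordinates in which $u_1=n(x)\cdot u$. Then $\ua^{-\theta}\lesssim|u_1|^{-\theta}|u|^{-2\theta}$ for $|u|\le1$, and this is integrable in polar coordinates. For $|u|\ge1$ we have $\ua^{-\theta}\lesssim1+|u_1|^{-\theta}$. So for every $\varrho'>0$,
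\begin{equation}\label{integrable}
\sup_{x,v}\int_{\R^3}e^{-\varrho'|v-u|^2}\ua(x,u)^{-\theta}\dd u<\infty .
\end{equation}
Take $\theta=r\beta_1$. H\"older's inequality in $v$ gives the second bound, and the second implies the third. Put $H=\tw\ua^{\beta_1}|\nabla h|$ and $k_1=|v|^{-1}e^{-\varrho|v|^2/2}$. H\"older's inequality also gives
\[
k*(\tw|\nabla h|)\lesssim\big(k_1^{r'}*H^{r'}\big)^{1/r'} .
\]
Since $r'<3<p$, we have $k_1^{r'}\in L^1$. Young's inequality in $L^{p/r'}$ gives the first bound.
\end{proof}

Consider the field of $f_0$ on $[-1,0]$. Since $\nabla\xi\cdot E=0$ on $\p\Om$, comparison with the nearest boundary point and \eqref{loglip} give \eqref{Ehyp} with $\fe=C\e$. For small $\e_0$, \eqref{data} and \eqref{compare} therefore imply
\begin{equation}\label{f0}
[f_0]\lesssim\e .
\end{equation}
In particular $f_0$ is in $W^{1,1}$ on bounded subsets of $\Om\times\R^3$, so its trace is well defined.

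\section{The Linear Problem: $L^2$ Coercivity and Decay}\label{sec:lin}

Let $\cX$ be the set of $g\in C([0,\infty);L^q(\Om\times\R^3))$ with zero mass such that
\[
g(0)=f_0,\qquad\|wg(t)\|_\infty\le Me^{-\lambda t},\qquad[g(t)]\le Me^{\Lambda t}\qquad(t\ge0).
\]
The constants $\lambda$, $\Lambda$ and $M\le1$ will be chosen below.

Let $g\in\cX$ and $\theta=\lambda/(2\lambda+2\Lambda)$. By \eqref{ell}, interpolation of H\"older norms, Morrey's inequality and Lemma \ref{lem:holder},
\begin{equation}\label{C2}
\|\phi_g(t)\|_{C^{2,\theta(1-3/p)}}\lesssim_\theta\|\rho_g\|_\infty^{1-\theta}\|\rho_g\|_{W^{1,p}}^\theta\lesssim_\theta Me^{-\lambda t/2}.
\end{equation}
Let $E=-\nabla\phi_g$, extended to $t<0$ as before. It is continuous in $t$ with values in $C^1(\bar\Om)$, by \eqref{C2} and the continuity of $g$ in $L^q$. If $M$ is small in terms of $\lambda$ and $\Lambda$, then
\begin{equation}\label{small}
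\|E\|_\infty\lesssim M,\qquad\sup_s\|E(s)\|_{C^1}+\int_{-1}^\infty(2+s)\|E(s)\|_{C^1}\dd s\le\sqrt M .
\end{equation}
So Proposition \ref{prop:weight} applies to $E$ for small $M$. The values of $\lambda$ and $\Lambda$ will be determined using only \eqref{small} and $\|wg\|_\infty\le M$, and $M$ is chosen last.

For $g\in\cX$ we consider the linear problem
\begin{equation}\label{lin}
Df+\sigma f=\cK f,\qquad f|_{\gamma_-}=\sm\,z[f],\qquad f(0)=f_0,
\end{equation}
where
\[
\sigma=\nu+\nu[g]-\tfrac12E\cdot v,\qquad\cK f=Kf+\Gamma_+(g,f)-v\cdot\nabla\phi_f\sm .
\]
When $f=g$, this is \eqref{eq}--\eqref{bc}. Note that the last term contains the potential of $f$, not that of $g$.

\begin{proposition}\label{prop:decay}
There is $\lambda>0$ such that, for small $M$ and $g\in\cX$, problem \eqref{lin} has a solution $f=\cT g$ with zero mass and $\|wf(t)\|_\infty\lesssim\e e^{-\lambda t}$.
\end{proposition}

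\begin{proof}
Fix $T<\infty$; no constant will depend on $T$. Put $\|h\|_{(\lambda)}=\sup_{t\le T}e^{\lambda t}\|h(t)\|_\infty$.

\smallskip
\textit{Step 1. In-flow problems.} Let
\begin{equation}\label{inflow}
Dh+\sigma h=S,\qquad h|_{\gamma_-}=\sm\,\zeta(t,x),\qquad h(0)=h_0 .
\end{equation}
For small $M$ we have $\sigma-\frac12|E\cdot v|\ge\frac12\nu$. Hence, along trajectories and for $0\le\theta\le\frac14$,
\[
\frac{w_\theta(v)}{w_\theta(V(s))}\,e^{-\int_s^t\sigma}\le e^{-\frac12\int_s^t\nu}.
\]
Let $t_*=\max\{0,t-\tb\}$ and $\cI S=\int_{t_*}^te^{-\int_s^t\sigma}|S(s,X(s),V(s))|\dd s$. Duhamel's formula gives
\begin{equation}\label{duh}
|h|\le e^{-\nu_0t/2}w^{-1}\|wh_0\|_\infty+\mathbf 1_{\tb<t}\,e^{-\nu_0\tb/2}\sqrt{\mu(v)}\,|\zeta(t-\tb,\xb)|+\cI S .
\end{equation}
For $-\infty<\lambda\le\nu_0/4$ and $\Lambda_0>0$,
\begin{equation}\label{Ibound}
\|w\cI S\|_{(\lambda)}\le4\|wS/\nu\|_{(\lambda)},\qquad\|w\cI S\|_{(-\Lambda_0)}\le\Lambda_0^{-1}\|wS\|_{(-\Lambda_0)} .
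\end{equation}

The measure $\sqrt{2\pi}\,\mu(v)(n\cdot v)_+\dd v$ has total mass one. On the set where $n\cdot v\ge1$ and $|v|\le2$ we have $\tb\gtrsim1$, since there $\dot d(t)\lesssim-1$ and $\ddot d$ is bounded. So the average of $\mathbf 1_{\tb<t}e^{-\nu_0\tb/4}$ is at most a constant $\kappa<1$. Applying $z$ to \eqref{duh}, we obtain for $\lambda\le\nu_0/4$
\begin{equation}\label{wall}
\|z[h]\|_{(\lambda)}\le\kappa\|\zeta\|_{(\lambda)}+C\|wh_0\|_\infty+\|z[\cI S]\|_{(\lambda)} .
\end{equation}

\smallskip
\textit{Step 2. Existence.} Let $\tilde n$ be a $C^1$ extension of $n|_{\p\Om}$ to $\bar\Om$, and put
\[
Z(x)=\sqrt{2\pi}\int f_0\sm\,(\tilde n(x)\cdot v)_+\dd v,\qquad\zeta^0(t,x)=Z(e^{-t}x),\qquad f^0=0 .
\]
By \eqref{f0} and Lemma \ref{lem:holder}, $Z\in W^{1,p}(\Om)$. So $\zeta^0$ is bounded, $\zeta^0\in W^{1,p}((0,T)\times\p\Om)$, and $\zeta^0(0)=z[f_0]$. Define
\begin{equation}\label{iter}
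Df^{j+1}+\sigma f^{j+1}=\cK f^j,\quad f^{j+1}|_{\gamma_-}=\sm\,\zeta^j,\quad f^{j+1}(0)=f_0,\quad\zeta^{j+1}=z[f^{j+1}].
\end{equation}
Lemma \ref{lem:coll} and \eqref{ell} give $w|\cK h|\lesssim(1+M\nu)\|wh\|_\infty$. Set
\[
x_j=\|w(f^{j+1}-f^j)\|_{(-\Lambda_0)},\qquad y_j=\|\zeta^{j+1}-\zeta^j\|_{(-\Lambda_0)} .
\]
By \eqref{duh}--\eqref{wall}, for $j\ge1$,
\[
x_j\le\iota x_{j-1}+Cy_{j-1},\qquad y_j\le\iota x_{j-1}+\kappa y_{j-1},\qquad\iota=C(\Lambda_0^{-1}+M).
\]
The matrix of this recursion has spectral radius less than one when $\iota$ is small. Thus $wf^j$ and $\zeta^j$ converge uniformly on $[0,T]$, and the limit $f$ solves \eqref{lin}. The iterates do not depend on $T$.

\smallskip
\textit{Step 3. $L^2$ coercivity.} Write $\mathbf Pf=(a+b\cdot v+c\,\frac{|v|^2-3}2)\sm$ and $\phi=\phi_f$. For a test function $\psi$, \eqref{lin} reads
\begin{equation}\label{weak}
\begin{split}
\frac d{dt}\la f,\psi\ra={}&\la f,\p_t\psi+v\cdot\nabla_x\psi\ra-\int_{\gamma_+}f\psi+\int_{\gamma_-}f\psi-\la f^\perp,L\psi\ra\\
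&-\la v\cdot\nabla\phi\sm,\psi\ra+\la f,E\cdot(\nabla_v+\tfrac v2)\psi\ra+\la\Gamma(g,f),\psi\ra .
\end{split}
\end{equation}
Taking $\psi=\varphi(x)\sm$ gives $\frac d{dt}\int a\varphi=\int b\cdot\nabla\varphi$ for all $\varphi\in H^1(\Om)$. So $f$ has zero mass, $-\Delta\phi=a$, and
\[
\|\p_t\nabla\phi\|_2\le\|b\|_2,\qquad\int b\cdot\nabla\phi=\frac12\frac d{dt}\|\nabla\phi\|_2^2 .
\]
Taking $\psi=\varphi v\sm$ and $\psi=\varphi(|v|^2-3)\sm$ with $\varphi\in H^1_0(\Om)$ gives
\begin{equation}\label{dtbc}
\|\p_t(b,c)\|_{H^{-1}}\lesssim\|f\|_2+M\|wf\|_\infty .
\end{equation}
By \eqref{bc}, $\int_{\gamma_+}f^2-\int_{\gamma_-}f^2=\int_{\gamma_+}|f-\sm z[f]|^2$. Green's formula for $f^2$ and \eqref{Ginfty} now yield
\begin{equation}\label{energy}
\frac d{dt}\big(\|f\|_2^2+\|\nabla\phi\|_2^2\big)+C^{-1}\mathcal D\le CM\|wf\|_\infty^2,
\end{equation}
where $\mathcal D=\|f^\perp\|_2^2+\int_{\gamma_+}|f-\sm z[f]|^2$.

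To control $\mathbf Pf$, solve $-\Delta U-\frac13\nabla\operatorname{div}U=b$ and $-\Delta W=c$, with $U=0$ and $W=0$ on $\p\Om$. Use in \eqref{weak}
\[
\psi=\Big\{\big(v\otimes v-\tfrac13|v|^2I\big):\nabla U+(|v|^2-5)\,v\cdot\nabla W+\tfrac12v\cdot\nabla\phi\Big\}\sm .
\]
The coefficients $\nabla U,\nabla W,\nabla\phi$ are bounded by $C\|f\|_2$ in $H^1(\Om)$, hence also in $L^2(\p\Om)$. Their time derivatives are in $L^2(\Om)$, so $\psi$ is admissible by density. Computing Gaussian moments, we find
\begin{align*}
\la\mathbf Pf,v\cdot\nabla_x\psi\ra&=\int b\cdot(\Delta U+\tfrac13\nabla\operatorname{div}U)+5\int c\,\Delta W+\frac12\int(a+c)\Delta\phi\\
&=-\|b\|_2^2-5\|c\|_2^2-\frac12\int(a+c)a .
\end{align*}
The first two parts of $\psi$ are orthogonal to the null space of $L$. Together with $\p_n\phi=0$ and \eqref{dtbc}, this has three consequences.
\begin{itemize}
\item $\la f,\p_t\psi\ra\le\frac12\|b\|_2^2+C\|f^\perp\|_2(\|f\|_2+M\|wf\|_\infty)$.
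\item $\la v\cdot\nabla\phi\sm,\psi\ra=\frac12\|\nabla\phi\|_2^2\ge0$.
\item $\int\psi\sm\,(n\cdot v)\dd v=0$ on $\p\Om$. So the boundary terms in \eqref{weak} add up to $-\int_{\gamma_+}(f-\sm z[f])\psi$.
\end{itemize}
The remaining terms are $O(\|f^\perp\|_2\|f\|_2+M\|wf\|_\infty^2)$. Therefore
\[
\frac d{dt}\la f,\psi\ra\le-\frac14\|(a,b,c)\|_2^2+C\|f\|_2\mathcal D^{1/2}+CM\|wf\|_\infty^2 .
\]
Add a small multiple of this inequality to \eqref{energy}. We obtain a functional $\mathcal H\sim\|f\|_2^2$ and a constant $\lambda\in(0,\nu_0/4]$ with $\mathcal H'+4\lambda\mathcal H\le CM\|wf\|_\infty^2$. This fixes $\lambda$. With $\cN=\|wf\|_{(\lambda)}<\infty$, we get
\begin{equation}\label{L2}
e^{\lambda t}\|f(t)\|_2\lesssim\e+\sqrt M\cN .
\end{equation}

\smallskip
\textit{Step 4. From $L^2$ to $L^\infty$.} Put $\cY=\sup_{t\le T}e^{\lambda t}\|f(t)\|_4$ and $\mathfrak m(t,x)=\|f(t,x,\cdot)\|_{L^4_v}$. Then $|Kf|\lesssim\mathfrak m$, because $k\in L^{4/3}$. Also $\|\nabla\phi_f\|_\infty\lesssim\|f\|_4$ by \eqref{ell}.

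Take two trajectories through $(t,x,v)$ and $(t,x,\bar v)$ that stay in $\bar\Om$ on $[s,t]$, with $s\ge0$. Let $Y$ be the difference of their positions. By \eqref{small},
\[
|Y(s)+(t-s)(v-\bar v)|\le\int_s^t(\tau-s)\|E(\tau)\|_{C^1}|Y(\tau)|\dd\tau\le\sqrt M\sup_{[s,t]}|Y| .
\]
The same bound holds at every time in $[s,t]$. For $M\le\frac19$ it follows that $|Y(s)|\ge\frac12(t-s)|v-\bar v|$. So $v\mapsto X(s)$ is injective, and its inverse has Lipschitz constant $2/(t-s)$. By Minkowski's inequality,
\[
\|\cI(Kf)(t,x,\cdot)\|_{L^4_v}\lesssim\int_0^te^{-\nu_0(t-s)/2}(t-s)^{-3/4}\|f(s)\|_4\dd s\lesssim e^{-\lambda t}\cY .
\]
For $x\in\p\Om$ the norm is taken over outgoing velocities. By \eqref{Ginfty} and \eqref{Ibound},
\[
\|w\cI(\cK f-Kf)\|_{(\lambda)}\lesssim\cY+M\cN .
\]
Since $|z[h]|\lesssim\|h\|_{L^4_v}$, we may use \eqref{wall} with $\zeta=z[f]$, and then the $L^4_v$ norm of \eqref{duh}. This gives
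\[
\|z[f]\|_{(\lambda)}+\|\mathfrak m\|_{(\lambda)}\lesssim\e+\cY+M\cN .
\]
Distinguishing $|v|\ge N$ from $|v|\le N$, we have $w|Kf|/\nu\le CN^{-1}\|wf\|_\infty+C_N\mathfrak m$. So \eqref{duh} and \eqref{Ibound} give
\[
\cN\le CN^{-1}\cN+C_N(\e+\cY+M\cN).
\]
Fix $N$ so that the first term is absorbed. By \eqref{L2} and $\|f\|_4^2\le\|f\|_2\|f\|_\infty$, we have $\cY\lesssim(\e\cN)^{1/2}+M^{1/4}\cN$. For small $M$ we conclude that $\cN\lesssim\e$.
\end{proof}

\section{Energy Estimates in Weighted $W^{1,p}$}

In this section $g\in\cX$ is fixed and $\alpha=\alpha_{g,\e}$. Note that $\alpha(0)=\alpha_{f_0,\e}$.

\begin{proposition}\label{prop:W1p}
There is $\Lambda>0$ such that, for small $M$, the function $f=\cT g$ satisfies $\|\tw\alpha^\beta\nabla f(t)\|_p\lesssim\e e^{\Lambda t}$ for all $t\ge0$.
\end{proposition}

We first differentiate the in-flow problem. By Lemmas \ref{lem:coll} and \ref{lem:holder}, $\nabla\sigma$ is integrable on bounded sets.

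\begin{lemma}\label{lem:diff}
Let $h$ solve \eqref{inflow} on $[0,T]$ with $h_0=f_0$. Assume that $\nabla S$ is integrable on bounded sets, that $\zeta\in W^{1,1}((0,T)\times\p\Om)$ with $\zeta(0)=z[f_0]$, and that
\[
\fs(t):=\|wh(t)\|_\infty+\|wS(t)/\nu\|_\infty+\|\zeta(t)\|_\infty
\]
is bounded. Define $G\ge0$ by Duhamel's formula for
\begin{gather*}
DG+(\sigma-2)G=|\nabla S|+|h||\nabla\sigma|,\\
G(0)=|\nabla f_0|,\qquad G|_{\gamma_-}=\frac{C\la v\ra^2}{w\,|n\cdot v|}\big(|\nabla_{t,x}\zeta|+\fs\big).
\end{gather*}
Then $h(t)\in W^{1,1}_{loc}$ and $|\nabla h(t)|\le G(t)$ for every $t$. Moreover
\begin{equation}\label{dz}
|\nabla_{t,x}z[h]|\lesssim\int_{\gamma_+(x)}\la v\ra\sm\,G+\fs .
\end{equation}
More precisely, if the right side is integrable, then $z[h]\in W^{1,1}((0,T)\times\p\Om)$, the bound \eqref{dz} holds, and $z[h](0)=z[f_0]$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Suppose first that $\sigma,S,\zeta,f_0$ are smooth, without any compatibility. The flow is $C^1$. By Proposition \ref{prop:weight}, trajectories enter $\Om$ transversally. So $\tb$ is $C^1$ near every point of $(\Om\times\R^3)\cup\gamma_+$ at which $\tb\le t$. Duhamel's formula shows that $h$ is $C^1$, up to $\gamma_+$, on each side of the $C^1$ hypersurface $\{\tb=t\}$. Its jump across this hypersurface is
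\begin{equation}\label{jump}
e^{-\int_0^t\sigma}\,(\sm\,\zeta(0)-f_0)(\xb,\vb).
\end{equation}
On each side, $\nabla h$ is given by Duhamel's formula for the system
\begin{equation}\label{system}
(D+\sigma)\nabla h=\nabla S-h\nabla\sigma-\big((\nabla_xE)^{T}\nabla_vh,\ \nabla_xh\big).
\end{equation}
Its initial value is $\nabla f_0$. On $\gamma_-$, the derivatives of $h$ in $t$, in $v$ and along $\p\Om$ are those of $\sm\,\zeta$. The normal derivative is determined by
\begin{equation}\label{normal}
(n\cdot v)\,\p_nh=S-\sigma h-\p_th-v_{\rm tan}\cdot\nabla_{\rm tan}h-E\cdot\nabla_vh .
\end{equation}
On $\gamma_+$, the same identity expresses $\p_th$ in terms of $\nabla h$ and $S-\sigma h$.

\smallskip
\textit{Step 2.} In general, approximate the data by smooth functions with locally uniform sup bounds. We approximate $\zeta$ and $f_0$ in $W^{1,1}$, and $\sigma$ and $S$ in $L^1_tW^{1,1}_{x,v}$, on bounded sets. Then the traces of the data converge in $L^1$. By the measure-preserving changes of variables recalled in Section \ref{sec:pre}, the formulas of Step 1 converge in $L^1_{loc}(\Om\times\R^3)$ for each $t$, and in $L^1_{loc}((0,T)\times\gamma_+)$. The jump \eqref{jump} tends to zero in $L^1_{loc}$ by compatibility. So these formulas give the weak derivatives of $h(t)$ and of $h|_{\gamma_+}$.

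The last term of \eqref{system} is at most $2|\nabla h|$. By \eqref{normal}, the incoming value of $|\nabla h|$ is at most $G$. Comparison along trajectories gives $|\nabla h|\le G$. On $\gamma_+$ it gives
\[
|\p_th|+|\nabla_{\rm tan}h|\lesssim\la v\ra(G+\fs).
\]

\smallskip
\textit{Step 3.} In the definition of $z[h]$, replace $(n\cdot v)_+$ by $(n\cdot v-\iota)_+$ and cut off large velocities. We may then differentiate under the integral. A derivative that falls on this Lipschitz kernel contributes $O(\fs)$. Removing the cutoffs gives \eqref{dz}. Finally, $h(t)=f_0(X(0),V(0))+O(t)$ on compact subsets of $\gamma_+$ as $t\to0$. This tends to the trace of $f_0$ in $L^1_{loc}(\gamma_+)$, so $z[h](0)=z[f_0]$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:W1p}}]
We use the iterates \eqref{iter} on $[0,T]$. Let $G^{j+1}$ be the function given by Lemma \ref{lem:diff} for $h=f^{j+1}$, and let $G^0=0$. Put
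\[
H^j=\tw\alpha^\beta G^j,\qquad\cE_j=\iint m_A(H^j)^p,\qquad\fs_j=\|wf^{j+1}\|_\infty+\|wf^j\|_\infty+\|\zeta^j\|_\infty .
\]
We argue by induction. Suppose that $\cE_j$ is bounded, that $|\nabla f^j|\le G^j$, and that $\zeta^j\in W^{1,p}$ with $\zeta^j(0)=z[f_0]$. This holds for $j=0$. By \eqref{compare}, $[f^j]^p\lesssim\cE_j$.

\smallskip
\textit{Step 1. The interior.} By Lemma \ref{lem:coll} and \eqref{small},
\[
\tw\big(|\nabla\cK f^j|+|f^{j+1}||\nabla\sigma|\big)\lesssim k*(\tw|\nabla f^j|)+\fs_j\,k*(\tw|\nabla g|)+\frac{\nu\tw}w\big(\fs_j+|\nabla^2\phi_{f^j}|\big).
\]
By Lemma \ref{lem:holder} and \eqref{ell}, the $L^p$ norm of the right side is $O([f^j]+\fs_j(1+[g]))$. In particular Lemma \ref{lem:diff} applies. Let $R^j$ be $\alpha^\beta$ times the left side. Since $\alpha$ is constant along trajectories,
\[
DH^{j+1}+\tfrac12\nu H^{j+1}\le2H^{j+1}+R^j .
\]
Since $\beta<\frac23<\frac1{p'}$, we have $\alpha^\beta\lesssim\nu^{1/p'}$. Hence
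\[
\iint\nu^{1-p}(R^j)^p\lesssim\cE_j+\fs_j^p(1+[g]^p).
\]

\smallskip
\textit{Step 2. The boundary.} On $\gamma_-$ we have $\alpha=|n\cdot v|$. Since $\beta>1-\frac2p$, the function $|n\cdot v|^{p(\beta-1)+1}$ is locally integrable. Since also $\tilde\vartheta<\vartheta$, there is $C_1$ such that
\[
\int_{\gamma_-}(H^{j+1})^p\le\cB_j+C\fs_j^p,\qquad\cB_j:=C_1\int_{\p\Om}|\nabla_{t,x}\zeta^j|^p .
\]
On $\gamma_+$ we have $\la v\ra\sm\,G^{j+1}\lesssim\Theta H^{j+1}$ with $\Theta=\la v\ra\sm\,\ua^{-\beta_1}$. As $p'\beta_1<1$, \eqref{integrable} shows that Lemma \ref{lem:mult}(ii) applies to $\Theta$. By \eqref{dz} we can fix $A$ so large that
\[
2\cB_{j+1}\le\int_{\gamma_+}m_A(H^{j+1})^p+C\fs_j^p .
\]

\smallskip
\textit{Step 3.} Lemma \ref{lem:mult}(i) now gives
\[
\cE_{j+1}'+2\cB_{j+1}\le\cB_j+C_2(\cE_{j+1}+\cE_j)+C\fs_j^p(1+[g]^p).
\]
Choose $\Lambda=3C_2/p$ and put $J_j(t)=\int_0^te^{-p\Lambda s}(\cB_j+C_2\cE_j)\dd s$. Using \eqref{data} and $[g(s)]\le e^{\Lambda s}$, we get
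\[
e^{-p\Lambda t}\cE_{j+1}(t)+2J_{j+1}(t)\le J_j(t)+C\e^p+C\int_0^t\fs_j^p\dd s .
\]
This closes the induction. By Proposition \ref{prop:decay} and the uniform convergence of the iterates, $\limsup_j\int_0^t\fs_j^p\lesssim\e^p$. Hence $\limsup_jJ_j(t)\lesssim\e^p$, and then $\limsup_j\cE_j(t)\lesssim\e^pe^{p\Lambda t}$. The weight $\alpha$ is the same for all $j$. By Lemma \ref{lem:holder}, $\nabla f^j(t)\rightharpoonup\nabla f(t)$ in $L^q$. Weak lower semicontinuity finishes the proof.
\end{proof}

\section{$L^{1+\delta}$-Stability}

\begin{proposition}\label{prop:stab}
Let $g_1\in\cX$ and $f_1=\cT g_1$, with $M$ small and $\e\le1$. Let $wg_2$ and $wf_2$ be bounded on $[0,T]$. Suppose that $f_2$ solves \eqref{lin} with $g=g_2$ and any initial datum. Then, for $t\le T$,
\[
\|f_2(t)-f_1(t)\|_q^q\le C_T\Big(\|f_2(0)-f_1(0)\|_q^q+\int_0^t\|g_2-g_1\|_q^q\dd s\Big),
\]
where $C_T$ depends also on $T$ and on the bounds for $wg_2$ and $wf_2$.
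\end{proposition}

\begin{proof}
Let $E_i,D_i,\sigma_i$ correspond to $g_i$. Put $h=f_2-f_1$ and $\bar g=g_2-g_1$. Then
\begin{align*}
D_2h+\sigma_1h={}&Kh+\Gamma_+(g_2,h)-v\cdot\nabla\phi_h\sm\\
&+\Gamma_+(\bar g,f_1)-\Gamma_-(\bar g,f_2)-\tfrac12v\cdot\nabla\phi_{\bar g}\,f_2+\nabla\phi_{\bar g}\cdot\nabla_vf_1 .
\end{align*}
By Lemma \ref{lem:coll} and \eqref{ell}, all terms on the right except the last have $L^q$ norm at most $C_T(\|h\|_q+\|\bar g\|_q)$. For the last, Sobolev's inequality and Lemma \ref{lem:holder} give
\[
\|\nabla\phi_{\bar g}\cdot\nabla_vf_1\|_q\le\|\nabla\phi_{\bar g}\|_{\frac{3q}{3-q}}\|\nabla_vf_1\|_{L^3_xL^q_v}\lesssim\|\bar g\|_q\,[f_1].
\]
The factor $[f_1]$ is bounded on $[0,T]$ by Proposition \ref{prop:W1p} and \eqref{compare}. Now $\sigma_1\ge\nu/2$, $E_2\in L^\infty_t(L^\infty\cap H^1)$, and $|h|\le\sm\,z[|h|]$ on $\gamma_-$. Apply Lemma \ref{lem:mult}(iii) to $|h|$, and then Gronwall's inequality.
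\end{proof}

\section{Global Existence and Exponential Decay}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\textit{Step 1. The fixed point.} Take $\lambda$ and $\Lambda$ from Propositions \ref{prop:decay} and \ref{prop:W1p}. By these propositions, \eqref{compare} and \eqref{f0}, there is $C_*$, independent of the small constant $M$, such that
\[
\|wf_0\|_\infty+[f_0]\le C_*\e,\qquad\|w\cT g(t)\|_\infty\le C_*\e e^{-\lambda t},\qquad[\cT g(t)]\le C_*\e e^{\Lambda t}
\]
for all $g\in\cX$. Set $M=C_*\e$, and take $\e_0$ so small that all the conditions on $M$ hold. Then $e^{-\lambda t}f_0\in\cX$ and $\cT(\cX)\subset\cX$.

The set $\cX$ is closed under convergence in $C([0,T];L^q)$ for all $T$, because the norms that define it are fixed and lower semicontinuous. Let $g_0=e^{-\lambda t}f_0$ and $g_{j+1}=\cT g_j$. Proposition \ref{prop:stab} gives
\[
\sup_{t\le T}\|g_{j+1}(t)-g_j(t)\|_q^q\lesssim\frac{(C_TT)^j}{j!}.
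\]
So $g_j$ converges to some $f\in\cX$, and $\cT f=f$ by the same proposition. Thus $f$ solves \eqref{eq}--\eqref{bc}.

\smallskip
\textit{Step 2. The estimates.} The bound \eqref{main1}, with $\lambda_\infty=\lambda/2$, follows from $f\in\cX$ and \eqref{C2}. The traces obey the same sup bound as $f$. Proposition \ref{prop:W1p} with $g=f$ is the bound in \eqref{main2} with the weight $\alpha_{f,\e}$. The other bound in \eqref{main2} follows from Lemma \ref{lem:holder}.

If $g$ is another solution, apply Proposition \ref{prop:stab} with $g_1=f_1=f$ and $g_2=f_2=g$. Gronwall's inequality gives \eqref{main3}, and hence uniqueness.

\smallskip
\textit{Step 3. Positivity.} The function $h=\sm+f$ satisfies $|h|\lesssim w^{-1}$ and
\[
Dh+\sigma h=\Gamma_+(h,h),\qquad h|_{\gamma_-}=\sm\,z[h],\qquad h(0)\ge0 .
\]
By \eqref{kernel}, its negative part $H=\max\{-h,0\}$ satisfies
\[
DH+\sigma H\le\Gamma_+(|h|,H)+\Gamma_+(H,|h|)\lesssim k*H .
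\]
Also $H\le\sm\,z[H]$ on $\gamma_-$, and $H(0)=0$. Lemma \ref{lem:mult}(iii) and Gronwall's inequality give $H=0$. So $\mu+\sm f\ge0$.
\end{proof}

\appendix

\section{Auxiliary Results and Proofs}

\begin{proof}[\textbf{Construction of $\xi$}]
Let $\mathsf g$ be the gauge function of $\Om$ with respect to $0$. Away from $0$, the function $\mathsf g^2$ is $C^3$ and homogeneous of degree two. Its Hessian is positive definite by the curvature assumption. Take for $\xi+1$ a regularized maximum of $\mathsf g^2$ and $\frac14+\iota|x|^2$, with $\iota>0$ small.
\end{proof}

\begin{proof}[\textbf{Proof of \eqref{loglip}}]
The Neumann function of the Laplacian in $\Om$ satisfies $|N(x,y)|\lesssim|x-y|^{-1}$; see \cite{ChK}. Schauder estimates on $\Om\cap B(x,|x-y|/2)$ then give $|\nabla_x^jN(x,y)|\lesssim|x-y|^{-1-j}$ for $j=1,2$. Split the integral for $\nabla\phi_f(x)-\nabla\phi_f(x')$ at $|y-x|=2|x-x'|$. Use $j=1$ on the inner part, and $j=2$ with the mean value theorem on the outer part.
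\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:coll}}]
Let $0\le\theta<\theta'\le\frac14$ and $|g|\le w_{\theta'}^{-1}$. For hard spheres $\Gamma_+$ is symmetric in its arguments. With $\omega=(v'-v)/|v'-v|$, Carleman's representation is
\[
\Gamma_+(g,f)(v)=2\int_{\R^3}\frac{f(v')}{|v'-v|}\int_{y\perp\omega}\sqrt{\mu(v'+y)}\,g(v+y)\dd y\dd v' .
\]
The inner integral is $O(e^{-(v'\cdot\omega)^2/4-\theta'(v\cdot\omega)^2})$. Moreover $|v|^2-|v'|^2=(v\cdot\omega)^2-(v'\cdot\omega)^2$. After multiplication by $w_\theta(v)/w_\theta(v')$, the inner integral is therefore
\[
O\big(e^{-(\theta'-\theta)[(v\cdot\omega)^2+(v'\cdot\omega)^2]}\big)=O\big(e^{-(\theta'-\theta)|v-v'|^2/2}\big).
\]
The kernel of $f\mapsto w_\theta\Gamma_-(f,g)$ is $O(|v-u|e^{-(\theta'-\theta)|v|^2-|u|^2/4})$, which is also $O(k(v-u))$. Taking $\theta'=\vartheta$ gives \eqref{kernel}. Taking $g=\sm$ and $\theta'=\frac14$ gives the bound for $K$.

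The first bound in \eqref{Ginfty} follows from $|u'|^2+|v'|^2\ge|v|^2$. For the second, use $u-v$ as the variable of integration and differentiate in $v$. The difference in \eqref{Ginfty} is then $\Gamma_\pm(g,f)$ with $\sqrt{\mu(u)}$ replaced by $\nabla\sqrt{\mu}(u)$, and the same estimate applies.
\end{proof}

\end{document}
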